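\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fS}{\mathfrak{S}}

\title{The consistency operator as a successor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}. Primary 03F40.}

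\begin{document}

\begin{abstract}
Walsh proved that a recursive monotone operator of bounded arithmetical complexity is, on a true cone, either trivial or at least as strong as the consistency operator. He later showed that the analogous statement one step higher is false. We prove that the dichotomy holds above every recursive extensional $\Pi_1$ operator, once cones are taken relative to that operator. We then construct a single set of arbitrarily strong true sentences on which all such operators are linearly ordered, with consistency as the successor, and on which a corrected form of Walsh's conjectured classification by iterated consistency holds. We also show that the bound on complexity cannot be removed from Walsh's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Given two theories that arise in practice, one almost always finds that they are equiconsistent or that one proves the consistency of the other. For arbitrary theories this is false. Montalb\'an and Walsh \cite{MW} proposed to explain the contrast by studying uniform methods of extending theories, rather than individual theories. Their model was Martin's Conjecture, which predicts that the increasing degree-invariant functions on the reals are pre-well-ordered on cones, with the Turing jump as the successor. Slaman and Steel \cite{SS} proved this for Borel order-preserving functions. See \cite{survey} for a survey, and \cite{PL} for a recent approach through particular families of reflection principles.

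Fix a sound, recursively axiomatized extension $T$ of elementary arithmetic $\mathsf{EA}$ in the language of arithmetic. We write $\varphi\vdash\psi$ when $T+\varphi$ proves $\psi$, and $\varphi\equiv\psi$ when $T$ proves $\varphi\leftrightarrow\psi$. The sentence $\Con(\varphi)$ expresses the consistency of $T+\varphi$. A \emph{true cone} is a set $\{\varphi:\varphi\vdash\theta\}$ with $\theta$ true. An \emph{operator} is a function $\fg$ from sentences to sentences. It is \emph{monotone} if $\varphi\vdash\psi$ implies $\fg(\varphi)\vdash\fg(\psi)$, and \emph{extensional} if $\varphi\equiv\psi$ implies $\fg(\varphi)\equiv\fg(\psi)$. It is $\Pi_k$ if all its values are $\Pi_k$, and it has \emph{bounded complexity} if it is $\Pi_k$ for some $k$. Our starting point is the main theorem of \cite{note}.

\begin{theorem}[Walsh]\label{walsh}
Let $\fg$ be a recursive monotone operator of bounded complexity. Then either $\varphi\vdash\fg(\varphi)$ for all $\varphi$ in some true cone, or $\varphi\wedge\fg(\varphi)\vdash\Con(\varphi)$ for all $\varphi$ in some true cone.
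\end{theorem}

Along an elementary presentation $\prec$ of a well-ordering, the fixed point lemma provides $\Pi_1$ \emph{iterates} of the consistency operator, which satisfy
\begin{equation}\label{iterates}
\Con^\alpha(\varphi)\leftrightarrow\forall\beta\prec\alpha\;\Con\big(\varphi\wedge\Con^\beta(\varphi)\big)
\end{equation}
provably in $T$, with $\alpha$ and $\varphi$ as free variables. Walsh conjectured in \cite{note} that a non-constant recursive monotone $\Pi_1$ operator which is no stronger than $\Con^\alpha$ agrees on a true cone with $\Con^\beta$ for some $\beta\preceq\alpha$. In \cite{evitable} he refuted this.

\begin{theorem}[Walsh]\label{evitable}
There is a recursive monotone $\Pi_1$ operator $\fg$ such that $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con(\varphi)$ for arbitrarily strong true $\varphi$, and $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con^2(\varphi)$ for arbitrarily strong true $\varphi$.
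\end{theorem}

Under the hypotheses of the conjecture, the best positive result that we know of is the following one from \cite{MW}, where $T=\mathsf{EA}$. It gives agreement at one sentence, which need not be true.

\begin{theorem}[Montalb\'an--Walsh]\label{somewhere}
Let $\fg$ be a recursive monotone $\Pi_1$ operator such that $\varphi\wedge\Con^\alpha(\varphi)\vdash\fg(\varphi)$ for all $\varphi$. Then there are $\varphi$ and $\beta\preceq\alpha$ with $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con^\beta(\varphi)\not\equiv\bot$.
\end{theorem}

We show that, in spite of Theorem \ref{evitable}, Theorem \ref{walsh} is the bottom case of a dichotomy that holds at every level. Our results apply to the following class.

\begin{definition}\label{regular}
A recursive operator $\fg$ is \emph{regular} if one of the following holds:
\begin{enumerate}[(a)]
\item $\fg$ has bounded complexity, and if $\fg(\varphi)$ is true and $\varphi\vdash\psi$, then $\fg(\psi)$ is true.
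\item $\fg$ is $\Pi_1$, and if $\fg(\varphi)$ is true and $\varphi\equiv\psi$, then $\fg(\psi)$ is true.
\end{enumerate}
\end{definition}

Since $T$ is sound, the operators of Theorem \ref{walsh} are regular. So are all recursive extensional $\Pi_1$ operators, monotone or not.

For a $\Pi_1$ operator $\ff$, the \emph{$\ff$-cone generated by $\theta$} is
$$\{\varphi:\ \theta\wedge\neg\ff(\theta)\vdash\varphi\ \text{ and }\ \varphi\vdash\theta\}.$$
Up to equivalence, its members are the sentences $\theta\wedge(\ff(\theta)\to\tau)$ with $\tau$ arbitrary. We call it \emph{true} if $\theta\wedge\ff(\theta)$ is true. In \S\ref{sec:main} we prove the main theorem.

\begin{theorem}\label{main first}
Let $\ff$ and $\fg$ be regular, and let $\ff$ be $\Pi_1$. Every true $\ff$-cone whose generator is sufficiently strong contains a true $\ff$-cone $\fC$ for which one of the following holds:
\begin{enumerate}
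\item For all $\varphi\in\fC$, \ $\varphi\wedge\ff(\varphi)\vdash\fg(\varphi)$.
\item For all $\varphi\in\fC$, \ $\varphi\wedge\ff(\varphi)\wedge\fg(\varphi)\vdash\Con\big(\varphi\wedge\ff(\varphi)\big)$.
\end{enumerate}
\end{theorem}

If $\ff$ is constantly $\top$, then the true $\ff$-cones are exactly the true cones. This case gives Theorem \ref{walsh}, and it shows that for $\Pi_1$ operators monotonicity can be weakened to extensionality there. By contrast, Shavrukov and Visser \cite{SV} found a recursive extensional operator of higher complexity that lies strictly between the identity and consistency.

In \S\ref{sec:class} we compare many operators at once. Given a set $\fS$, we say that a property holds for \emph{almost all} $\varphi\in\fS$ if it holds throughout the intersection of $\fS$ with some true cone.

\begin{theorem}\label{main second}
There is a set $\fS$ of true sentences, meeting every true cone, with the following properties.
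\begin{enumerate}[(I)]
\item For all regular $\Pi_1$ operators $\ff$ and $\fg$, one of the following holds:
\begin{enumerate}[(1)]
\item For almost all $\varphi\in\fS$, \ $\varphi\wedge\ff(\varphi)\equiv\varphi\wedge\fg(\varphi)$.
\item For almost all $\varphi\in\fS$, \ $\varphi\wedge\fg(\varphi)\vdash\Con(\varphi\wedge\ff(\varphi))$.
\item For almost all $\varphi\in\fS$, \ $\varphi\wedge\ff(\varphi)\vdash\Con(\varphi\wedge\fg(\varphi))$.
\end{enumerate}
\item For every regular $\fg$, every elementary presentation $\prec$ of a well-ordering, and every notation $\alpha$, one of the following holds:
\begin{enumerate}[(1)]
\item For almost all $\varphi\in\fS$, there is $\beta\prec\alpha$ with $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con^\beta(\varphi)$.
\item For almost all $\varphi\in\fS$, \ $\varphi\wedge\fg(\varphi)\vdash\Con^\alpha(\varphi)$.
\end{enumerate}
If $\alpha$ is finite, then $\beta$ can be chosen independently of $\varphi$.
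\end{enumerate}
\end{theorem}

By (I), the recursive extensional $\Pi_1$ operators that preserve truth are pre-linearly ordered on $\fS$, and the successor of $\ff$ is $\varphi\mapsto\Con(\varphi\wedge\ff(\varphi))$. No upper bound on their strength is assumed. It follows that any two recursive extensional operators, of whatever complexity, are comparable on $\fS$ in consistency strength over $T+\varphi$ (Corollary \ref{strength}).

By (II), if a regular operator is no stronger than $\Con^\alpha$, then at almost every $\varphi\in\fS$ it agrees with some $\Con^\beta$, $\beta\preceq\alpha$. Thus the one sentence of Theorem \ref{somewhere} is replaced by arbitrarily strong true sentences, taken from a set that does not depend on the operator. This conclusion is weaker than Walsh's conjecture in two respects: it is restricted to $\fS$, and for infinite $\alpha$ it lets $\beta$ vary. Theorem \ref{evitable} shows that $\fS$ cannot be the set of all true sentences in Theorem \ref{main second}. In \S\ref{sec:limits} we show that, however $\fS$ is chosen, $\beta$ must be allowed to vary and the ordering in (I) is ill-founded.

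Montalb\'an and Walsh \cite{MW} also proved that a recursive monotone operator satisfying conditions (1) and (2) below agrees with $\Con$ at arbitrarily strong true sentences. They asked whether it must do so on a true cone. Theorem \ref{walsh} gives a positive answer for operators of bounded complexity. In \S\ref{sec:bounded} we show that in general the answer is negative, so the bound in Theorem \ref{walsh} is needed.

\begin{theorem}\label{main third}
There is a recursive monotone operator $\fg$ such that:
\begin{enumerate}
\item For all $\varphi$, \ $\Con(\varphi)\vdash\fg(\varphi)$.
\item For all consistent $\varphi$, \ $\varphi\nvdash\fg(\varphi)$.
\item For arbitrarily strong true $\varphi$, \ $\varphi\wedge\fg(\varphi)\nvdash\Con(\varphi)$.
\end{enumerate}
\end{theorem}

Part of the classification survives for a single operator of unbounded complexity. Proposition \ref{finite} answers the following question positively for the usual finite iterates, even without recursiveness. We leave the transfinite case open.

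\begin{question}
Let $\fg$ be recursive and monotone, and let $\alpha$ be a notation. Are there arbitrarily strong true $\varphi$ such that $\varphi\wedge\fg(\varphi)$ either implies $\Con^\alpha(\varphi)$ or is equivalent to $\varphi\wedge\Con^\beta(\varphi)$ for some $\beta\prec\alpha$?
\end{question}

\section{The main theorem}\label{sec:main}

Let $\Prv$ be the standard provability predicate for an elementary axiomatization of $T$, so that $\Con(\varphi)$ is $\neg\Prv(\neg\varphi)$. The words ``consistent,'' ``provable'' and ``refutable'' refer to $T$. We omit corner quotes, and we regard finite disjunctions of $\Pi_k$ sentences as $\Pi_k$.

We use G\"odel's second theorem in the form: if $\varphi\vdash\Con(\varphi)$, then $\varphi$ is inconsistent. Its formalization is $\Con(\varphi)\vdash\Con(\varphi\wedge\neg\Con(\varphi))$. False $\Pi_1$ sentences are refutable, and $\sigma\vdash\Prv(\sigma)$ for each $\Sigma_1$ sentence $\sigma$. In particular,
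\begin{equation}\label{pi reflection}
\Con(\varphi\wedge\pi)\vdash\pi\qquad\text{for every $\Pi_1$ sentence $\pi$.}
\end{equation}

As in \cite{note}, we begin by expressing a global property of an operator in one true sentence.

\begin{definition}
A sentence $\theta$ is \emph{adequate} for $\fg$ if, for all $\varphi$ and $\psi$,
$$\theta\wedge\Prv(\varphi\leftrightarrow\psi)\vdash\fg(\varphi)\leftrightarrow\fg(\psi)$$
and, in case $\fg$ is not $\Pi_1$, also $\theta\wedge\Prv(\varphi\to\psi)\vdash\fg(\varphi)\to\fg(\psi)$.
\end{definition}

Any sentence that implies an adequate sentence is adequate.

\begin{lemma}\label{adequate}
Let $\fg$ be regular. There is a formula $G(x)$ with $G(\varphi)\equiv\fg(\varphi)$ for all $\varphi$, and there is a true sentence that is adequate for $\fg$.
\end{lemma}

\begin{proof}
Suppose that $\fg$ is $\Pi_k$. Since $\fg$ is recursive, there is a formula $\mathcal{G}$ such that $T$ proves $\forall y\,(\mathcal{G}(\varphi,y)\leftrightarrow y=\fg(\varphi))$ for each $\varphi$. Let $G(x)$ be $\exists y\,(\mathcal{G}(x,y)\wedge\mathsf{True}_{\Pi_k}(y))$, where $\mathsf{True}_{\Pi_k}$ is the usual partial truth predicate. Then $G(\varphi)\equiv\fg(\varphi)$. According as (a) or (b) of Definition \ref{regular} holds, take the sentence
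$$\forall x,y\,\big(\Prv(x\to y)\wedge G(x)\to G(y)\big)\quad\text{or}\quad\forall x,y\,\big(\Prv(x\leftrightarrow y)\wedge G(x)\to G(y)\big),$$
with $x$ and $y$ ranging over sentences. It is true by regularity and the soundness of $T$, and it is adequate by instantiation.
\end{proof}

Walsh's proof of Theorem \ref{walsh} turns on the truth value of $\fg(\bot)$. The fact that all inconsistent sentences are equivalent is also the key to the theorem of Kurahashi and Visser \cite{KV} that there is no extensional Rosser formula. Our plan is to let other false sentences play the role of $\bot$.

\begin{definition}
Let $\theta$ be a true sentence and $\pi$ a true $\Pi_1$ sentence. The set
$$\fC(\theta,\pi):=\{\varphi:\ \theta\wedge\neg\pi\vdash\varphi\ \text{ and }\ \varphi\vdash\theta\}$$
is a \emph{relative cone}. A \emph{base} for it is any sentence $\eta\equiv\theta\wedge\neg\pi$.
\end{definition}

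\begin{remark}\label{shrink}
If $\tau$ is true and $\theta':=\theta\wedge(\pi\to\tau)$, then $\fC(\theta',\pi)$ is a relative cone contained in $\fC(\theta,\pi)$, and it has the same bases. So we can make $\theta\wedge\pi$ prove any finitely many true sentences without changing the base. In particular, these sentences may mention the base. Conditional strengthenings of this shape were used in \cite[\S2]{MW}.
\end{remark}

\begin{lemma}\label{local}
Let $\eta$ be a base for $\fC(\theta,\pi)$, let $\theta$ be adequate for $\fg$, and let $\varphi\in\fC(\theta,\pi)$.
\begin{enumerate}[(a)]
\item $\eta\vdash\fg(\varphi)\leftrightarrow\fg(\eta)$.
\item If $\eta\vdash\neg\fg(\eta)$, then $\varphi\wedge\fg(\varphi)\vdash\pi$.
\item If $\theta\wedge\pi\vdash\neg\fg(\eta)$, then $\varphi\wedge\pi\wedge\fg(\varphi)\vdash\Con(\varphi\wedge\pi)$.
\item If $\theta\wedge\pi\vdash\fg(\eta)$, then $\varphi\wedge\pi\vdash\fg(\varphi)$.
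\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi\wedge\neg\pi\equiv\eta$, so $\varphi\equiv\eta\vee(\varphi\wedge\pi)$. Hence $\neg\Con(\varphi\wedge\pi)\vdash\Prv(\varphi\leftrightarrow\eta)$, and adequacy gives
\begin{equation}\label{star}\tag{$\star$}
\theta\wedge\neg\Con(\varphi\wedge\pi)\vdash\fg(\varphi)\leftrightarrow\fg(\eta).
\end{equation}
By \eqref{pi reflection}, $\eta$ implies the left side of \eqref{star}. This proves (a). Part (b) follows from (a) because $\varphi\wedge\neg\pi\vdash\eta$. Part (c) follows from \eqref{star} because $\varphi\vdash\theta$.

For (d), suppose first that $\fg$ is not $\Pi_1$. Since $\eta\vdash\varphi$, adequacy gives $\theta\vdash\fg(\eta)\to\fg(\varphi)$, which suffices. Now suppose that $\fg$ is $\Pi_1$, and let $\rho:=\varphi\wedge\pi\wedge\neg\fg(\varphi)$. Then:
\begin{align*}
\rho&\vdash\Con(\varphi\wedge\pi)&&\text{by \eqref{star}, since $\rho\vdash\theta\wedge\fg(\eta)\wedge\neg\fg(\varphi)$;}\\
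\rho&\vdash\Prv(\neg\fg(\varphi))&&\text{since $\neg\fg(\varphi)$ is $\Sigma_1$;}\\
\rho&\vdash\Con(\rho)&&\text{by combining these.}
\end{align*}
By G\"odel's second theorem $\rho$ is inconsistent, as required.
\end{proof}

\begin{definition}
An operator $\fg$ is \emph{critical at} $\eta$ if $\fg(\eta)$ is true but $\eta\vdash\neg\fg(\eta)$.
\end{definition}

Parts (b) and (d) of Lemma \ref{local} have the following consequence.

\begin{corollary}\label{freeze}
Let $\eta$ be a base for $\fC(\theta,\pi)$ and let $\theta$ be adequate for $\fg$. If $\fg$ is critical at $\eta$ and $\theta\wedge\pi\vdash\fg(\eta)$, then $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\pi$ for all $\varphi\in\fC(\theta,\pi)$.
\end{corollary}

The next lemma supplies points at which an operator is critical. For $\ff=\Con$ it amounts to the consistency of $\psi\wedge\neg\Con(\psi)$.

\begin{lemma}\label{godel}
Let $\ff$ be $\Pi_1$, let $\psi$ be adequate for $\ff$, and suppose that $\psi\wedge\ff(\psi)$ is true. Then $\ff$ is critical at $\eta:=\psi\wedge\neg\ff(\psi)$.
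\end{lemma}

\begin{proof}
Apply Lemma \ref{local} to the member $\psi$ of $\fC(\psi,\ff(\psi))$. Part (a) gives $\eta\vdash\neg\ff(\eta)$. If $\ff(\eta)$ were false, it would be refutable, and part (c) would give $\psi\wedge\ff(\psi)\vdash\Con(\psi\wedge\ff(\psi))$. This is impossible, since $\psi\wedge\ff(\psi)$ is true and hence consistent.
\end{proof}

Here is Theorem \ref{main first} again, with the meaning of ``sufficiently strong'' spelled out.

\begin{theorem}\label{main}
Let $\ff$ and $\fg$ be regular, and let $\ff$ be $\Pi_1$. There is a true sentence $A$ such that every true $\ff$-cone whose generator implies $A$ contains a true $\ff$-cone $\fC$ for which one of the following holds:
\begin{enumerate}
\item For all $\varphi\in\fC$, \ $\varphi\wedge\ff(\varphi)\vdash\fg(\varphi)$.
\item For all $\varphi\in\fC$, \ $\varphi\wedge\ff(\varphi)\wedge\fg(\varphi)\vdash\Con\big(\varphi\wedge\ff(\varphi)\big)$.
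\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{adequate}, some true $A$ is adequate for both $\ff$ and $\fg$. Suppose that $\psi\vdash A$ and that $\psi\wedge\ff(\psi)$ is true. Put $\pi:=\ff(\psi)$ and $\eta:=\psi\wedge\neg\pi$. The $\ff$-cone generated by $\psi$ is $\fC(\psi,\pi)$, and $\ff$ is critical at $\eta$ by Lemma \ref{godel}. Let $\tau$ be whichever of $\fg(\eta)$ and $\neg\fg(\eta)$ is true, and define
$$\theta:=\psi\wedge\big(\pi\to(\ff(\eta)\wedge\tau)\big),\qquad\fC:=\fC(\theta,\pi).$$
By Remark \ref{shrink}, $\fC$ is a relative cone with base $\eta$ that is contained in $\fC(\psi,\pi)$. By Corollary \ref{freeze},
\begin{equation}\label{dagger}\tag{$\dagger$}
\varphi\wedge\ff(\varphi)\equiv\varphi\wedge\pi\qquad\text{for all }\varphi\in\fC.
\end{equation}
Taking $\varphi=\theta$, we see that $\ff(\theta)$ is true and that $\theta\wedge\neg\ff(\theta)\equiv\eta$. So $\fC$ is the $\ff$-cone generated by $\theta$, and it is true.

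\textbf{Case 1:} $\fg(\eta)$ is true. Then $\theta\wedge\pi\vdash\fg(\eta)$, so Lemma \ref{local}(d) and \eqref{dagger} give (1).

\textbf{Case 2:} $\fg(\eta)$ is false. Then $\theta\wedge\pi\vdash\neg\fg(\eta)$, so Lemma \ref{local}(c) and \eqref{dagger} give (2).
\end{proof}

\begin{remark}
We cannot replace $\Pi_1$ with $\Sigma_1$ in Definition \ref{regular}(b). When $\ff$ is constantly $\top$, the extensional operator $\fg(\varphi)=\neg\Con(\varphi)$ violates both alternatives at every true $\varphi$.
\end{remark}

\section{The classification theorem}\label{sec:class}

We need three facts about iterates. The first two are known; see \cite[\S2.3]{evitable}.

\begin{lemma}\label{iterate facts}
Let $\Con^\alpha$ be an iterate along an elementary presentation $\prec$ of a well-ordering.
\begin{enumerate}[(a)]
\item $\Con^\alpha$ is monotone, and every sentence is adequate for it.
\item If $\varphi$ is true, then $\Con^\alpha(\varphi)$ is true.
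\item If $\Con^\alpha(\eta)$ is false, then $\Con^\beta$ is critical at $\eta$ for some $\beta\prec\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be the sentence $\forall x,y,\gamma\,(\Prv(x\to y)\wedge\Con^\gamma(x)\to\Con^\gamma(y))$. Work in $T$, and assume $\Prv(M)$ and $\Prv(x\to y)$. Then $\Prv(\Prv(x\to y))$, so for every $\beta$ it is provable that $x\wedge\Con^\beta(x)$ implies $y\wedge\Con^\beta(y)$. By \eqref{iterates}, $\Con^\gamma(x)$ implies $\Con^\gamma(y)$. Thus $T$ proves $\Prv(M)\to M$, and by L\"ob's theorem it proves $M$.

(b) This follows from \eqref{iterates} and the soundness of $T$ by induction along $\prec$.

(c) Let $\gamma\preceq\alpha$ be least such that $\Con^\gamma(\eta)$ is false. By \eqref{iterates}, there is $\beta\prec\gamma$ with $\eta\vdash\neg\Con^\beta(\eta)$. By the choice of $\gamma$, $\Con^\beta(\eta)$ is true.
\end{proof}

We will sort a finite set of operators from weakest to strongest. Each step weakens the base of a relative cone until one of the remaining operators becomes true at the base, while ensuring that the base still refutes the values of all of them.

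\begin{lemma}\label{step}
Let $P$ be a finite set of regular operators and let $\eta$ be a base for $\fC(\theta,\pi)$. Suppose that, for each $\fg\in P$, $\theta$ is adequate for $\fg$ and $\eta\vdash\neg\fg(\eta)$. Suppose also that one of the following holds:
\begin{enumerate}[(i)]
\item $P$ contains an iterate $\Con^\alpha$.
\item Every member of $P$ is $\Pi_1$, and $\ff(\theta)$ is true for some $\ff\in P$.
\end{enumerate}
Then there is a relative cone $\fC(\theta',\pi')\subseteq\fC(\theta,\pi)$ with a base $\eta'$ such that $\eta'\vdash\neg\fg(\eta')$ for every $\fg\in P$, and $\fg(\eta')$ is true for some $\fg\in P$.
\end{lemma}

\begin{proof}
Define
$$\fk(\varphi):=\bigvee\{\fg(\varphi):\fg\in P\},\qquad\fh(\varphi):=\bigvee\{\ff(\varphi):\ff\in P\text{ and $\ff$ is }\Pi_1\}.$$
Then $\fh$ is a $\Pi_1$ operator for which $\theta$ is adequate. If (i) holds, use the formulas from Lemma \ref{adequate} and the fixed point lemma to find a sentence $\delta$ with
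\begin{equation}\label{delta}
\delta\equiv\theta\wedge\big((\pi\wedge\fk(\delta))\to\fh(\delta)\big).
\end{equation}
If (i) fails, let $\delta:=\theta$. Then \eqref{delta} still holds, because $\fk=\fh$.

By \eqref{delta}, $\delta\in\fC(\theta,\pi)$. So Lemma \ref{local}(b), applied to each member of $P$, gives $\delta\wedge\fk(\delta)\vdash\pi$. Using \eqref{delta} again, we obtain
\begin{equation}\label{collapse}
\delta\wedge\fk(\delta)\vdash\pi\wedge\fh(\delta).
\end{equation}

\textbf{Case 1:} $\delta$ is true. Then $\fh(\delta)$ is true, by Lemma \ref{iterate facts}(b) if (i) holds and by (ii) otherwise. Put
$$\theta':=\delta,\qquad\pi':=\fh(\delta),\qquad\eta':=\delta\wedge\neg\fh(\delta).$$
Since $\eta\vdash\delta\wedge\neg\pi$ and $\fh(\delta)\vdash\fk(\delta)$, \eqref{collapse} gives $\eta\vdash\eta'$. Also $\theta'\vdash\theta$. Hence $\fC(\theta',\pi')\subseteq\fC(\theta,\pi)$.

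For each $\fg\in P$ we have $\eta'\vdash\neg\fg(\delta)$ by \eqref{collapse}. Lemma \ref{local}(a), applied to the member $\delta$ of $\fC(\theta',\pi')$, turns this into $\eta'\vdash\neg\fg(\eta')$. Finally, $\fh(\eta')$ is true by Lemma \ref{godel}, so one of its disjuncts is true.

\textbf{Case 2:} $\delta$ is false. Then (i) holds. Since $\theta$ is true, \eqref{delta} shows that $\fk(\delta)$ is true and $\fh(\delta)$ is false. Thus $\fh(\delta)$ is refutable, and \eqref{collapse} gives $\delta\vdash\neg\fk(\delta)$. So $\eta':=\delta$ has both required properties, and it remains to make it the base of a relative cone.

The sentence $\Con^\alpha(\delta)$ is a disjunct of $\fh(\delta)$, so it is false. By Lemma \ref{iterate facts}(c), there is $\beta\prec\alpha$ such that the $\Pi_1$ sentence $\pi':=\Con^\beta(\delta)$ is true and $\delta\vdash\neg\pi'$. Let
$$\theta':=\delta\vee(\theta\wedge\pi').$$
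Then $\theta'$ is true and $\theta'\wedge\neg\pi'\equiv\delta$. Since $\eta\vdash\delta$ and $\theta'\vdash\theta$, we have $\fC(\theta',\pi')\subseteq\fC(\theta,\pi)$.
\end{proof}

\begin{proposition}\label{sorting}
Let $F$ be a finite set of regular operators and let $\chi$ be true. There is a true $\varphi$ with $\varphi\vdash\chi$ such that:
\begin{enumerate}[(a)]
\item If $\ff,\fg\in F$ are $\Pi_1$, then either $\varphi\wedge\ff(\varphi)$ and $\varphi\wedge\fg(\varphi)$ are equivalent, or one of them implies the consistency of the other.
\item If $\fg\in F$ and $\Con^\alpha\in F$, then either $\varphi\wedge\fg(\varphi)\vdash\Con^\alpha(\varphi)$, or $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con^\beta(\varphi)$ for some $\beta\prec\alpha$.
\end{enumerate}
The iterates in $F$ may come from different presentations.
\end{proposition}

\begin{proof}
We construct decreasing relative cones $\fC(\theta_i,\pi_i)$ with bases $\eta_i$, and decreasing sets $P_i\subseteq F$, such that
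$$\eta_i\vdash\neg\fg(\eta_i)\qquad\text{for all }\fg\in P_i.$$
Start with a true $\theta_0$ that implies $\chi$ and is adequate for every member of $F$, and with $\pi_0:=\top$, $\eta_0:=\bot$ and $P_0:=F$.

\begin{quote}
\textbf{Stage $i$:} For each iterate $\Con^\alpha\in F$ such that $\Con^\alpha(\eta_i)$ is false, use Lemma \ref{iterate facts}(c) to select some $\beta\prec\alpha$ with $\Con^\beta$ critical at $\eta_i$. Strengthen $\theta_i$ as in Remark \ref{shrink}, keeping its name, so that $\theta_i\wedge\pi_i$ proves each selected sentence $\Con^\beta(\eta_i)$ and correctly decides $\fg(\eta_i)$ for each $\fg\in P_i$.

Let $Q_i:=\{\fg\in P_i:\fg(\eta_i)\text{ is false}\}$. If $Q_i$ contains an iterate, let $P_{i+1}:=Q_i$. Otherwise let $P_{i+1}$ consist of the $\Pi_1$ members of $Q_i$.

If $P_{i+1}$ and $\theta_i$ satisfy (i) or (ii) of Lemma \ref{step}, use that lemma to obtain $\theta_{i+1}$, $\pi_{i+1}$ and $\eta_{i+1}$. Otherwise stop.
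\end{quote}

Lemma \ref{step} ensures that $Q_i\subsetneq P_i$ for $i\geq1$. So the construction stops at some stage $m$. Let $\varphi:=\theta_m$. This sentence is true, implies $\chi$, and belongs to $\fC(\theta_i,\pi_i)$ for all $i\leq m$.

For $i\leq m$, say that the members of $P_i\setminus Q_i$ have \emph{level} $i$. They are critical at $\eta_i$, so Corollary \ref{freeze} gives
\begin{equation}\label{level}
\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\pi_i\qquad\text{if $\fg$ has level $i\leq m$.}
\end{equation}
Parts (b) and (c) of Lemma \ref{local} give
\begin{align}
\varphi\wedge\fg(\varphi)&\vdash\pi_i&&\text{if }\fg\in P_i,\label{weak}\\
\varphi\wedge\fg(\varphi)&\vdash\Con(\varphi\wedge\pi_i)&&\text{if }\fg\in Q_i.\label{strong}
\end{align}
Say that the members of $P_{m+1}$ have level $m+1$. Because the construction stopped, none of them is an iterate, all of them are $\Pi_1$, and their values at $\varphi$ are false and hence refutable. Every $\Pi_1$ member of $F$ now has a level.

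We verify (a). If $\ff$ and $\fg$ have the same level, then $\varphi\wedge\ff(\varphi)\equiv\varphi\wedge\fg(\varphi)$, either by \eqref{level} or because both sides are inconsistent. Otherwise, by symmetry, suppose that $\ff$ has level $i$ and $\fg$ has a higher level. Then $i\leq m$ and $\fg\in Q_i$. By \eqref{strong} and \eqref{level}, $\varphi\wedge\fg(\varphi)\vdash\Con(\varphi\wedge\ff(\varphi))$.

We verify (b). The iterate $\Con^\alpha$ has some level $i\leq m$. If $\fg\in P_i$, then $\varphi\wedge\fg(\varphi)\vdash\Con^\alpha(\varphi)$ by \eqref{weak} and \eqref{level}. Suppose that $\fg\notin P_i$. For every $j<i$ we have $\Con^\alpha\in Q_j$, and therefore $P_{j+1}=Q_j$. It follows that $\fg$ has some level $j<i$. Since $\Con^\alpha(\eta_j)$ is false, some $\beta\prec\alpha$ was selected at stage $j$. By Lemma \ref{iterate facts}(a), Corollary \ref{freeze} applies to $\Con^\beta$. Together with \eqref{level}, it gives
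\[\varphi\wedge\Con^\beta(\varphi)\equiv\varphi\wedge\pi_j\equiv\varphi\wedge\fg(\varphi).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main second}]
There are countably many regular operators, and they include all iterates along all elementary presentations of well-orderings. Write the set of regular operators as an increasing union of finite sets $F_n$, and list the true sentences as $\chi_0,\chi_1,\dots$. Choose true sentences $\xi_0,\xi_1,\dots$ in turn, so that $\xi_n$ satisfies Proposition \ref{sorting} for $F_n$ and
$$\xi_n\vdash\chi_n\wedge\bigwedge_{j<n}\xi_j.$$

For each pair of recursive operators $\ff,\fg$, consider the set
$$X_{\ff,\fg}:=\{n:\ \xi_n\wedge\ff(\xi_n)\vdash\fg(\xi_n)\}.$$
There are countably many such sets. By the usual diagonal argument there is an infinite $N\subseteq\mathbb{N}$ which, up to finitely many elements, is contained in or disjoint from each of them. Let $\fS:=\{\xi_n:n\in N\}$.

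The set $\fS$ meets every true cone. By G\"odel's second theorem, the true cone generated by $\Con(\xi_n)$ omits $\xi_0,\dots,\xi_n$. So a property that holds of $\xi_n$ for all large $n\in N$ holds for almost all members of $\fS$.

Each of the three relations in (I) has an eventually constant truth value along $N$. By Proposition \ref{sorting}(a), at least one of them holds at each large $n$. This proves (I). Likewise, the relation $\xi_n\wedge\fg(\xi_n)\vdash\Con^\alpha(\xi_n)$ is eventually true or eventually false along $N$. In the first case we have (II)(2), and in the second case Proposition \ref{sorting}(b) gives (II)(1). If (II)(1) holds and $\alpha$ is finite, then a single $\beta$ works for infinitely many $n\in N$, and hence for all large $n\in N$.
\end{proof}

\begin{corollary}\label{strength}
Suppose that from $\varphi$ we can compute elementary axiomatizations of theories $U_\varphi$ and $V_\varphi$, and that equivalent sentences are assigned deductively equivalent theories. Let $\Con_{U_\varphi}$ and $\Con_{V_\varphi}$ be their consistency statements. Then either $\varphi\vdash\Con_{U_\varphi}\to\Con_{V_\varphi}$ for almost all $\varphi\in\fS$, or $\varphi\vdash\Con_{V_\varphi}\to\Con_{U_\varphi}$ for almost all $\varphi\in\fS$.
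\end{corollary}

\begin{proof}
The operators $\varphi\mapsto\Con_{U_\varphi}$ and $\varphi\mapsto\Con_{V_\varphi}$ satisfy Definition \ref{regular}(b). Apply Theorem \ref{main second}(I) and \eqref{pi reflection}.
\end{proof}

In particular, the corollary applies to the theories $T+\varphi+\fg(\varphi)$ for every recursive extensional $\fg$, including the operator of Shavrukov and Visser.

\section{Bounded complexity is a necessary condition}\label{sec:bounded}

Our counterexamples use the tree of sentences from \cite[\S3]{note}, a version of which first appeared in \cite{MW}. Let $\varphi_0,\varphi_1,\dots$ be an elementary enumeration of all sentences without repetitions. For finite binary strings $s$, define $\theta_\varnothing:=\top$ and
$$\theta_{s0}:=\theta_s\wedge\Con(\theta_s)\wedge\varphi_{|s|},\qquad\theta_{s1}:=\theta_s\wedge\Con(\theta_s)\wedge\neg\varphi_{|s|}.$$
We will work with the parts that are discarded along the way, namely
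$$\psi_s:=\theta_s\wedge\neg\Con(\theta_s).$$
We write $t\subsetneq s$ when $t$ is a proper initial segment of $s$.

\begin{lemma}\label{tree}
These sentences have the following properties.
\begin{enumerate}[(a)]
\item If $s\neq t$, then $\psi_s\wedge\psi_t$ is inconsistent.
\item For each $m$, there is a true $\theta_s$ with $|s|=m$. It implies every true $\varphi_n$ with $n<m$, and the corresponding $\psi_s$ is consistent.
\item If $t\subsetneq s$ and $|t|>n$, then $\varphi_n\wedge\theta_s\vdash\Con(\varphi_n\wedge\psi_t)$.
\item Every consistent sentence is consistent with some $\psi_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t\subsetneq s$, then $\psi_s\vdash\Con(\theta_t)$, while $\psi_t\vdash\neg\Con(\theta_t)$. If $s$ and $t$ are incomparable, then $\theta_s$ and $\theta_t$ disagree about some $\varphi_n$.

(b) The first two assertions follow by induction on $m$, and the last by G\"odel's second theorem.

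(c) The sentence $\theta_t$ decides $\varphi_n$. If it refutes $\varphi_n$, then $\varphi_n\wedge\theta_s$ is inconsistent. Otherwise $\psi_t\vdash\varphi_n$. Since $\theta_s\vdash\Con(\theta_t)$, the formalized second theorem gives $\theta_s\vdash\Con(\psi_t)$, and so $\theta_s\vdash\Con(\varphi_n\wedge\psi_t)$.

(d) By induction on $m$, $T$ proves $\bigvee_{|s|<m}\psi_s\vee\bigvee_{|s|=m}\theta_s$. So if $\varphi_n$ refutes every $\psi_s$, then it implies $\bigvee_{|s|=n+2}\theta_s$. By (c) it then implies $\Con(\varphi_n)$, and is inconsistent.
\end{proof}

When there is no bound on complexity, we can prescribe an operator separately on each $\psi_s$.

\begin{lemma}\label{glue}
Let $\gamma_s(\varphi)$ be a sentence computable from $s$ and $\varphi$. Suppose that:
\begin{enumerate}[(i)]
\item If $\varphi\vdash\varphi'$, then $\psi_s\wedge\gamma_s(\varphi)\vdash\gamma_s(\varphi')$.
\item If $|s|\geq n+3$, then $\varphi_n\wedge\psi_s\vdash\gamma_s(\varphi_n)$.
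\end{enumerate}
Then the operator
$$\fh(\varphi_n):=\varphi_n\wedge\bigwedge_{|s|\leq n+2}\big(\psi_s\to\gamma_s(\varphi_n)\big)$$
is recursive and monotone, and $\psi_s\wedge\fh(\varphi)\equiv\psi_s\wedge\varphi\wedge\gamma_s(\varphi)$ for all $s$ and $\varphi$.
\end{lemma}

\begin{proof}
By (ii), $\fh(\varphi)$ implies $\psi_s\to\gamma_s(\varphi)$ for every $s$, regardless of length. Monotonicity now follows from (i), and the equivalence follows from Lemma \ref{tree}(a).
\end{proof}

We also need a Rosser provability predicate that respects implication. Witness comparisons of this general kind are familiar; compare \cite[\S4]{KV}.

\begin{lemma}\label{rosser}
From $\zeta$ and $\varphi$ we can compute a sentence $R_\zeta(\varphi)$ such that, whenever $\zeta$ is consistent:
\begin{enumerate}[(a)]
\item If $\zeta\vdash\varphi$, then $R_\zeta(\varphi)$ is provable.
\item If $\varphi\vdash\neg\zeta$, then $R_\zeta(\varphi)$ is refutable.
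\item $R_\zeta$ is monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\leq_p$ be the reflexive transitive closure of the finite relation ``$x\to y$ has a $T$-proof with code at most $p$.'' The relation $x\leq_p y$ is elementary in $x,y,p$, and $\mathsf{EA}$ proves that it is transitive and increases with $p$. Define
$$R_\zeta(\varphi):=\exists p\,\big(\zeta\leq_p\varphi\ \wedge\ \varphi\not\leq_p\neg\zeta\big).$$

(a) If $\zeta\vdash\varphi$, then $\varphi\nvdash\neg\zeta$. So $R_\zeta(\varphi)$ is a true $\Sigma_1$ sentence.

(b) Let $q$ code a proof of $\varphi\to\neg\zeta$. Then $T$ proves that no $p\geq q$ is a witness. Since $\zeta\nvdash\varphi$, it also refutes $\zeta\leq_p\varphi$ for each $p<q$.

(c) Let $q$ code a proof of $\varphi\to\varphi'$. If $\zeta\vdash\varphi$, then $R_\zeta(\varphi')$ is provable by (a). Otherwise $T$ proves that any witness $p$ for $R_\zeta(\varphi)$ is at least $q$, so that $\varphi\leq_p\varphi'$. By transitivity, $p$ is then a witness for $R_\zeta(\varphi')$.
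\end{proof}

\begin{proof}[Proof of Theorem \ref{main third}]
Compute from $s$ a Rosser sentence $\rho_s$ for $T+\psi_s$, and let $\zeta_s:=\psi_s\wedge\neg\rho_s$. If $\psi_s$ is consistent, then so are $\zeta_s$ and $\psi_s\wedge\rho_s$. Put
$$\gamma_s(\varphi):=\big(\rho_s\wedge R_{\zeta_s}(\varphi)\big)\vee\bigvee_{t\subsetneq s}\Con(\varphi\wedge\psi_t).$$
Condition (i) of Lemma \ref{glue} is trivial if $\psi_s$ is inconsistent, and otherwise it follows from Lemma \ref{rosser}(c). Condition (ii) follows from Lemma \ref{tree}(c). Let $\fh$ be the resulting operator.

\begin{claim}\label{strict}
If $\varphi$ is consistent, then $\varphi\nvdash\fh(\varphi)$.
\end{claim}

By Lemma \ref{tree}(d), we can choose $s$ of least length such that $\varphi\wedge\psi_s$ is consistent. For $t\subsetneq s$, the sentence $\Con(\varphi\wedge\psi_t)$ is refutable. Hence
$$\psi_s\wedge\fh(\varphi)\vdash\rho_s\wedge R_{\zeta_s}(\varphi).$$
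If $\varphi\wedge\zeta_s$ is consistent, then it is a consistent strengthening of $\varphi$ that refutes $\fh(\varphi)$. If not, then $R_{\zeta_s}(\varphi)$ is refutable by Lemma \ref{rosser}(b), and $\varphi\wedge\psi_s$ is such a strengthening. This proves the claim.

As in \cite[\S2]{MW}, let $\chi$ be the sentence $\forall x\,\big(\Con(x)\to\Con(x\wedge\neg\fh(x))\big)$, written using a $\Sigma_1$ definition of the graph of $\fh$. It is true by Claim \ref{strict}. Define
$$\fg(\varphi):=\Con(\varphi)\vee\fh(\varphi\wedge\chi).$$
This operator is recursive and monotone, and it satisfies (1).

For (2), suppose that $\varphi$ is consistent and $\varphi\vdash\fg(\varphi)$. Let $\nu:=\varphi\wedge\chi$. Then $\varphi\wedge\neg\Con(\varphi)$ implies $\fh(\nu)$, which implies $\nu$. By G\"odel's second theorem and its formalization, $\nu$ is consistent and $\Con(\varphi)\vdash\Con(\nu)$. Now:
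\begin{align*}
\nu\wedge\neg\fh(\nu)&\vdash\Con(\varphi)&&\text{since $\varphi\vdash\fg(\varphi)$;}\\
\nu\wedge\neg\fh(\nu)&\vdash\Con(\nu)&&\text{since $\Con(\varphi)\vdash\Con(\nu)$;}\\
\nu\wedge\neg\fh(\nu)&\vdash\Con(\nu\wedge\neg\fh(\nu))&&\text{since $\nu\vdash\chi$.}
\end{align*}
Thus $\nu\vdash\fh(\nu)$, contrary to Claim \ref{strict}.

For (3), take any true $\theta_s$ that implies $\chi$. By Lemma \ref{tree}(b), such sentences are arbitrarily strong, and $\psi_s$ is consistent. Since $\zeta_s\vdash\theta_s\wedge\chi$, the sentence $R_{\zeta_s}(\theta_s\wedge\chi)$ is provable. So, by Lemma \ref{glue}, the consistent sentence $\psi_s\wedge\rho_s$ implies $\fh(\theta_s\wedge\chi)$, and hence implies $\theta_s\wedge\fg(\theta_s)$. It also implies $\neg\Con(\theta_s)$. Therefore $\theta_s\wedge\fg(\theta_s)\nvdash\Con(\theta_s)$.
\end{proof}

The same method shows that no set $\fS$ satisfies Theorem \ref{main second}(II) for all recursive monotone operators, even when $\alpha=1$.

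\begin{proposition}
There are recursive monotone operators $\fg_0$ and $\fg_1$ such that, for every true $\varphi$, there is $e\in\{0,1\}$ with $\varphi\nvdash\fg_e(\varphi)$ and $\varphi\wedge\fg_e(\varphi)\nvdash\Con(\varphi)$.
\end{proposition}

\begin{proof}
Let $S_e$ be the set of strings whose length has parity $e$. Obtain $\fg_e$ from Lemma \ref{glue} by putting
$$\gamma_s(\varphi):=\bigvee\{\Con(\varphi\wedge\psi_t):t\subsetneq s\text{ and }t\in S_e\}$$
for $s\in S_e$, and $\gamma_s(\varphi):=\top$ for $s\notin S_e$. Condition (ii) follows from Lemma \ref{tree}(c) with $|t|=|s|-2$.

Let $\varphi$ be true. By Lemma \ref{tree}(b), we can choose $s\in S_e$ of least length such that $\varphi\wedge\psi_s$ is consistent. Then $\gamma_s(\varphi)$ is refutable, so $\varphi\nvdash\fg_e(\varphi)$. This holds for both values of $e$. On the other hand, $\varphi\vdash\fg_0(\varphi)\vee\fg_1(\varphi)$ by Lemma \ref{tree}(a). Since $\varphi\nvdash\Con(\varphi)$, the two sentences $\varphi\wedge\fg_e(\varphi)$ cannot both imply $\Con(\varphi)$.
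\end{proof}

For one operator at a time and finite iterates, monotonicity is the only hypothesis needed. Here the iterates are taken along the usual ordering of $\mathbb{N}$, so that $\Con^{n+1}(\varphi)\equiv\Con(\varphi\wedge\Con^n(\varphi))$. The proof refines the argument of \cite[\S2]{MW}.

\begin{proposition}\label{finite}
Let $\fg$ be any monotone operator and let $n\in\mathbb{N}$. For arbitrarily strong true $\varphi$, either $\varphi\wedge\fg(\varphi)\vdash\Con^n(\varphi)$, or $\varphi\wedge\fg(\varphi)\equiv\varphi\wedge\Con^m(\varphi)$ for some $m<n$.
\end{proposition}

\begin{proof}
Every true sentence is a witness for $n=0$. Given a witness $\psi$ for $n$, we find a witness for $n+1$ that implies $\psi$. Put $\pi:=\Con^n(\psi)$. We may assume that $\psi\wedge\fg(\psi)\vdash\pi$, since otherwise $\psi$ itself works.

By Lemma \ref{godel}, Remark \ref{shrink} and Corollary \ref{freeze}, there is a true $\theta\in\fC(\psi,\pi)$ such that $\varphi\wedge\Con^n(\varphi)\equiv\varphi\wedge\pi$ for all $\varphi\in\fC(\theta,\pi)$. By monotonicity, $\theta\wedge\fg(\theta)\vdash\pi$. Let $\rho:=\theta\wedge\pi\wedge\neg\fg(\theta)$. If $\rho$ is inconsistent, then $\theta\wedge\fg(\theta)\equiv\theta\wedge\Con^n(\theta)$, and $\theta$ works.

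Otherwise $\varphi:=\theta\wedge(\fg(\theta)\to\Con(\rho))$ is a true member of $\fC(\theta,\pi)$. By monotonicity, $\varphi\wedge\fg(\varphi)\vdash\Con(\rho)$. Since $\rho$ implies $\varphi\wedge\pi$, it implies $\varphi\wedge\Con^n(\varphi)$. Hence $\varphi\wedge\fg(\varphi)\vdash\Con^{n+1}(\varphi)$.
\end{proof}

\section{Limits of the classification}\label{sec:limits}

We finish by showing that three natural strengthenings of Theorem \ref{main second} fail for every choice of $\fS$. First, $\beta$ cannot be made independent of $\varphi$ when $\alpha=\omega$. We use the standard presentation of $\omega+1$.

\begin{proposition}
There is a recursive monotone $\Pi_1$ operator $\fg$ with $\Con^\omega(\varphi)\vdash\fg(\varphi)$ for all $\varphi$, such that for each $\beta\preceq\omega$ and all sufficiently strong true $\varphi$,
$$\varphi\wedge\fg(\varphi)\not\equiv\varphi\wedge\Con^\beta(\varphi).$$
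\end{proposition}

\begin{proof}
Let $\sigma_n$ be the true sentence $\bigwedge_{i<n}(\varphi_i\to\Con(\varphi_i))$, and let
$$\fg(\varphi):=\forall n\,\big(\Prv(\varphi\to\sigma_n)\to\Con^n(\varphi)\big).$$
This sentence is $\Pi_1$ and follows from $\Con^\omega(\varphi)$. The operator is monotone because $T$ proves the sentence $M$ from the proof of Lemma \ref{iterate facts}.

If $\varphi$ is true and $\varphi\vdash\sigma_{n+1}$, then $\fg(\varphi)\vdash\Con^{n+1}(\varphi)$. Hence $\varphi\wedge\Con^n(\varphi)\nvdash\fg(\varphi)$. This handles finite $\beta$.

For $\beta=\omega$, let $\varphi=\varphi_j$ be true. Provably in $T$, if $\Prv(\varphi\to\sigma_n)$ for some $n>j$, then $\Prv(\varphi\to\Con(\varphi))$, and so $\neg\Con(\varphi)$. It follows that $\Con^{j+1}(\varphi)\vdash\fg(\varphi)$. By G\"odel's second theorem, $\varphi\wedge\fg(\varphi)\nvdash\Con^\omega(\varphi)$.
\end{proof}

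Second, the ordering in (I) is not a pre-well-ordering. The proof is an overspill argument in the tradition of Feferman and Spector \cite{FS}.

\begin{proposition}
There are recursive monotone $\Pi_1$ operators $\ff_0,\ff_1,\dots$ that preserve truth and satisfy $\ff_n(\varphi)\vdash\Con(\varphi\wedge\ff_{n+1}(\varphi))$ for all $n$ and $\varphi$.
\end{proposition}

\begin{proof}
The fixed point \eqref{iterates} can be formed effectively from any elementary binary relation $\prec$. The resulting operators are monotone, since the proof of Lemma \ref{iterate facts}(a) uses no order properties of $\prec$. Let $X$ be the set of codes of those relations for which all the operators $\Con^a$ preserve truth. Then $X$ is arithmetical in the set of true sentences, so it is hyperarithmetical. As in Lemma \ref{iterate facts}(b), $X$ contains the codes of all well-founded elementary relations. These codes form a $\Pi^1_1$-complete set, so $X$ also contains the code of an ill-founded relation. Choose $a_0\succ a_1\succ\cdots$ in that relation, and let $\ff_n:=\Con^{a_n}$.
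\end{proof}

Third, (I) does not extend to $\Pi_2$ operators.

\begin{proposition}
There are a regular $\Pi_1$ operator $\ff$ and a regular $\Pi_2$ operator $\fg$ such that, for every true $\varphi$, neither of $\varphi\wedge\ff(\varphi)$ and $\varphi\wedge\fg(\varphi)$ implies the other.
\end{proposition}

\begin{proof}
Let $\fg(\varphi)$ say that all $\Sigma_1$ theorems of $T+\varphi$ are true. Let $U$ be the sound theory obtained by adding to $T$ all sentences $\psi\to\fg(\psi)$, and let $\ff(\varphi)$ say that $U+\varphi$ is consistent. Both operators satisfy Definition \ref{regular}(a).

Let $\varphi$ be true. The theory $U+\varphi$ proves $\fg(\varphi)$ but not its own consistency, so $\varphi\wedge\fg(\varphi)\nvdash\ff(\varphi)$. Since $\ff(\varphi)$ is $\Pi_1$, we have $\ff(\varphi)\wedge\fg(\varphi)\vdash\Con(\varphi\wedge\ff(\varphi))$. As $\varphi\wedge\ff(\varphi)$ is true, G\"odel's second theorem gives $\varphi\wedge\ff(\varphi)\nvdash\fg(\varphi)$.
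\end{proof}

\end{document}
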